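\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{plain}

\title{Monk's rule and the 132-bound for Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this note is to give a short inductive proof of an inequality of
A.~Weigandt \cite{Weigandt}, which settled a conjecture of R.~P.~Stanley
\cite[Conj.~4.1]{Stanley} on \emph{Schubert polynomials}. These polynomials,
due to A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS}, are indexed by
permutations $w\in S_n$. They are determined by
\[
\mathfrak S_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}
\qquad\text{and}\qquad
\mathfrak S_w=\frac{\mathfrak S_{ws_i}-s_i\mathfrak S_{ws_i}}{x_i-x_{i+1}}
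\quad\text{if } w(i)<w(i+1).
\]
Here $w_0=n\,\ldots\,2\,1$, and the simple transposition $s_i$ acts on
polynomials by swapping $x_i$ with $x_{i+1}$.

A {\bf $132$-pattern} of $w$ is a triple of positions $a<b<c$ with
$w(a)<w(c)<w(b)$. As in \cite{Weigandt}, we denote the number of
$132$-patterns by $\eta_w$, and the sum of the coefficients of $\mathfrak S_w$
by $\nu_w:=\mathfrak S_w(1,\ldots,1)$.

\begin{theorem}[The $132$-bound {\cite[Theorem~1.1]{Weigandt}}]
\label{theorem:bound}
Every $w\in S_n$ satisfies $\nu_w\geq \eta_w+1$.
\end{theorem}

Stanley's conjecture is a consequence, as in \cite{Weigandt}.

\begin{corollary}
The permutations with $\nu_w=2$ are exactly those with $\eta_w=1$.
\end{corollary}

\begin{proof}
Stanley showed that $\eta_w=1$ implies $\nu_w=2$ \cite[Section~4]{Stanley}.
Conversely, if $\nu_w=2$, then $\eta_w\leq 1$ by Theorem~\ref{theorem:bound}.
The value $\eta_w=0$ is excluded because it forces $\nu_w=1$
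\cite[(4.7)]{Macdonald}.
\end{proof}

Earlier proofs of Theorem~\ref{theorem:bound} pass through a model for
$\mathfrak S_w$. Weigandt uses the pipe dream formula and the ladder move
theorem of N.~Bergeron and S.~C.~Billey \cite{BB}, and counts the steps in a
path between two extreme pipe dreams. Y.~Gao \cite{Gao} strengthened the bound,
also using pipe dreams. K.~M\'esz\'aros, A.~St.~Dizier, and A.~Tanjaya
\cite{MST} gave a short argument with chains of diagrams, which P.~L.~Guo and
Z.~Lin \cite{GL} developed further. That argument also bounds the number of
distinct monomials. However, it rests on the theorem of W.~Kra\'skiewicz and
P.~Pragacz \cite{KP} that $\mathfrak S_w$ is the dual character of a flagged
Weyl module.

The proof below uses only Monk's rule. It needs no pipe dreams, diagrams, or
modules, and does not even assume that $\mathfrak S_w$ has nonnegative
coefficients. Monk's rule expresses $\nu_w$ as a sum over longer permutations,
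and we observe that two of the summands already give the bound. A third summand
gives Gao's strengthening (Remark~\ref{remark:gao}).

The recurrence we use is a variant of A.~Knutson's \emph{co-transition formula}
\cite{Knutson}, with a different choice of index. D.~Anderson, G.~Panova, and
L.~Petrov \cite{APP} used Knutson's formula to compute $\nu_w$. The idea of
removing a pattern by swapping its adjacent ``$1$'' and ``$3$'' appears in
Stanley's treatment of the case $\eta_w=1$.

\section{Background on Permutations and Monk's Rule}
\label{section:background}

The facts recalled here can be found in \cite[Ch.~4]{Macdonald} and
\cite[Ch.~2]{Manivel}. The {\bf length} $\ell(w)$ counts the inversions of $w$.
For $a<b$, let $wt_{ab}$ be the result of swapping the entries of $w$ in
positions $a$ and $b$, so that $wt_{a,a+1}=ws_a$. Write $wt_{ab}\gtrdot w$ if
$\ell(wt_{ab})=\ell(w)+1$. This happens exactly when
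\begin{equation}
\label{eqn:cover}
w(a)<w(b)\quad\text{and no $c$ with $a<c<b$ has } w(a)<w(c)<w(b).
\end{equation}
Setting $w(n+1)=n+1$ places $w\in S_n$ in $S_{n+1}$ and does not change
$\mathfrak S_w$.

\begin{theorem}[Monk's rule \cite{Monk,Macdonald}]
For $w\in S_n$ and $1\leq i\leq n$,
\begin{equation}
\label{eqn:monk}
x_i\,\mathfrak S_w
=\sum_{\substack{i<j\leq n+1\\ wt_{ij}\gtrdot w}}\mathfrak S_{wt_{ij}}
\;-\sum_{\substack{1\leq h<i\\ wt_{hi}\gtrdot w}}\mathfrak S_{wt_{hi}}.
\end{equation}
\end{theorem}

The {\bf first ascent} of $w\neq w_0$ is the least $i<n$ with $w(i)<w(i+1)$.
At this index, the rule has no negative terms and stays inside $S_n$.

\begin{lemma}
\label{lemma:recurrence}
Let $i$ be the first ascent of $w\in S_n\setminus\{w_0\}$, and put
$J:=\{j: i<j\leq n \text{ and } wt_{ij}\gtrdot w\}$. Then
\begin{equation}
\label{eqn:recurrence}
\nu_w=\sum_{j\in J}\nu_{wt_{ij}}.
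\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{eqn:cover}) to the terms of (\ref{eqn:monk}). The second sum is
empty because $w(1)>\cdots>w(i)$. The term $j=n+1$ is absent from the first sum
because $w(i)<w(i+1)<w(n+1)$. Now set every variable equal to $1$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:bound}}
\label{section:proof}

For $w\neq w_0$, keep $i$ and $J$ as in Lemma~\ref{lemma:recurrence}, and define
\[
K:=\{k: k>i+1 \text{ and } w(i)<w(k)<w(i+1)\}.
\]
Thus $k\in K$ means that $(i,i+1,k)$ is a $132$-pattern of $w$. We single out
two summands of (\ref{eqn:recurrence}).

\begin{lemma}
\label{lemma:two}
\begin{enumerate}[label=(\Roman*)]
\item We have $i+1\in J$ and $\eta_{ws_i}\geq \eta_w-\#K$.
\item Suppose $K\neq\emptyset$, and choose $j\in K$ with $w(j)$ smallest. Then
$j\in J\setminus\{i+1\}$ and $\eta_{wt_{ij}}\geq \#K-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
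\noindent (I) By (\ref{eqn:cover}), $i+1\in J$. The three entries of a
$132$-pattern keep their left-to-right order in $ws_i$ unless the pattern uses
both of the positions $i$ and $i+1$. Since $w(i)<w(i+1)$, a pattern using both
must be $(i,i+1,k)$ for some $k\in K$. So at most $\#K$ patterns are lost.

\noindent (II) Any $c$ with $i<c<j$ and $w(i)<w(c)<w(j)$ would lie in $K$,
contrary to the choice of $j$. Hence $j\in J$ by (\ref{eqn:cover}), and $j>i+1$
because $j\in K$. For each $k\in K\setminus\{j\}$, the entries of $wt_{ij}$ in
positions $i,i+1,k$ are $w(j),w(i+1),w(k)$. They form a $132$-pattern, since
$w(j)<w(k)<w(i+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:bound}]
Fix $n$ and use downward induction on $\ell(w)$. For the base case,
$\nu_{w_0}=1$ and $\eta_{w_0}=0$. Let $w\neq w_0$. The induction hypothesis
applies to every summand of (\ref{eqn:recurrence}), and in particular all the
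summands are positive.

If $K=\emptyset$, then Lemma~\ref{lemma:two}(I) gives
$\nu_w\geq\nu_{ws_i}\geq\eta_{ws_i}+1\geq\eta_w+1$. Otherwise, take $j$ as in
Lemma~\ref{lemma:two}(II). Then
\begin{align*}
\nu_w&\geq \nu_{ws_i}+\nu_{wt_{ij}} &&\text{(by (\ref{eqn:recurrence}))}\\
&\geq (\eta_{ws_i}+1)+(\eta_{wt_{ij}}+1) &&\text{(by induction)}\\
&\geq (\eta_w-\#K+1)+\#K &&\text{(by Lemma~\ref{lemma:two})}\\
&=\eta_w+1. &&\qedhere
\end{align*}
\end{proof}

For example, $w=31542$ has $i=2$, $K=\{4,5\}$, and $j=5$. The entries of its
$132$-patterns are $354$, $142$, $154$, and $152$. The first two survive in
$ws_2=35142$. The other two are paid for by $wt_{25}=32541$: one by its pattern
$254$, and one by the ``$+1$'' in the induction hypothesis.

\begin{remark}
\label{remark:gao}
Let $\gamma_w$ be $\eta_w+1$ plus the number of $1432$-patterns of $w$, that is,
of positions $a<b<c<d$ with $w(a)<w(d)<w(c)<w(b)$. The same induction proves
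Gao's bound $\nu_w\geq\gamma_w$ \cite[Theorem~2.1]{Gao}. We have
$\gamma_{w_0}=1$, so it is enough to show
$\sum_{j\in J}\gamma_{wt_{ij}}\geq\gamma_w$ for $w\neq w_0$.

Let $m$ count the $132$- and $1432$-patterns of $w$ whose first two positions
are $i,i+1$. As in Lemma~\ref{lemma:two}(I), only these can be lost in $ws_i$,
so $\gamma_{ws_i}\geq\gamma_w-m$. If $K=\emptyset$, then $m=0$ and we are done.

Otherwise, take $j$ as in Lemma~\ref{lemma:two}(II) and let
$K':=\{k\in K:k<j\}$. Among the $m$ patterns, those using position $j$ are
$(i,i+1,j)$ and $(i,i+1,k,j)$ for $k\in K'$. The others remain patterns of
$wt_{ij}$, so $\gamma_{wt_{ij}}\geq m-\#K'$. This suffices if $K'=\emptyset$.
If not, choose $j'\in K'$ with $w(j')$ smallest. The proof of
Lemma~\ref{lemma:two}(II), with $K'$ in place of $K$, shows that
$j'\in J\setminus\{i+1,j\}$ and $\gamma_{wt_{ij'}}\geq\#K'$. The three lower
bounds add up to $\gamma_w$.
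\end{remark}

\end{document}
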